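\documentclass[11pt]{amsart}
\usepackage{times,mathptmx,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Complete saturation and unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A packing is completely saturated if no finite set of its members can be
exchanged for a larger one, and a covering is completely reduced if no finite
set of its members can be exchanged for a smaller one. Bowen proved that every
body in Euclidean or hyperbolic space admits both, as G.~Fejes T\'oth,
G.~Kuperberg and W.~Kuperberg had conjectured. G.~Kuperberg asked what happens
in other homogeneous spaces. We answer this question for all homogeneous
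Riemannian manifolds. If the isometry group is unimodular, then every body
admits a completely saturated packing and a completely reduced covering. If it
is not, then both statements fail. In fact, for some $n$ there is then a body
with no $n$-saturated packing and a body with no $n$-reduced covering.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Density does not detect local defects in a packing or a covering, and in a
space of exponential growth it need not be defined at all. Fejes T\'oth,
Kuperberg and Kuperberg \cite{FKK} proposed to require instead that no finite
rearrangement be an improvement. In this paper we determine the homogeneous
spaces in which this requirement can always be met.

Throughout, $X$ is a connected $d$-dimensional Riemannian manifold and $G$ is
a closed group of isometries acting transitively on $X$. Thus $G$ is a Lie
group and the action is proper. The group is {\it unimodular} if its left Haar
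measure is also right invariant. A {\it body} $K\subset X$ is a nonempty
compact connected set equal to the closure of its interior, and its {\it
replicas} are the sets $gK$, $g\in G$. Two replicas {\it overlap} if their
interiors meet. A {\it packing} is a family of replicas no two of which
overlap, and a {\it covering} is a family of replicas with union $X$.

A packing is {\it $n$-saturated} if for no $k<n$ can $k$ of its members be
exchanged for more than $k$ replicas so that it remains a packing. A covering
is {\it $n$-reduced} if for no $k\le n$ can $k$ of its members be exchanged
for fewer replicas so that it remains a covering. If this holds for all $n$,
the packing is {\it completely saturated} and the covering is {\it completely
reduced}.

The main theorems of \cite{FKK} provide completely saturated packings and
completely reduced coverings for convex bodies in $\mathbb{E}^d$, and
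$n$-saturated packings and $n$-reduced coverings for all bodies in
$\mathbb{E}^d$ and $\mathbb{H}^d$. G.~Kuperberg \cite[Question 1]{K} then
posed the problem in the following generality.

\begin{question} Does every body in Euclidean space, in hyperbolic space, or
in any other homogeneous space admit a completely saturated packing and a
completely reduced covering?
\end{question}

Bowen \cite{B} proved that the answer is yes for $\mathbb{E}^d$ and
$\mathbb{H}^d$. He remarked that his proof works whenever $G$ is unimodular
and has cocompact lattices with arbitrarily large fundamental domains. To our
knowledge this is the most general result so far, and no counterexample was
known in any homogeneous space. We give a complete answer.

\begin{theorem}\label{thmain}
Let $X$ be a connected homogeneous Riemannian manifold and let $G$ be its full
isometry group. The following are equivalent:
\begin{enumerate}
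\item $G$ is unimodular;
\item every body admits a completely saturated packing;
\item every body admits a completely reduced covering;
\item every body admits an $n$-saturated packing for every $n$;
\item every body admits an $n$-reduced covering for every $n$.
\end{enumerate}
\end{theorem}

For example, all five statements fail for $\R^3$ with the metric
$e^{2z}dx^2+e^{4z}dy^2+dz^2$. Its Ricci eigenvalues $-3,-6,-5$ are distinct,
so point stabilizers are finite. The identity component of its isometry group
therefore consists of the maps
$(x,y,z)\mapsto(e^{-c}x+a,e^{-2c}y+b,z+c)$, and is not unimodular.

Theorem~\ref{thmain} is a consequence of three statements in which $G$ need
not be the full isometry group.

\begin{theorem}\label{thuni}
If $G$ is unimodular, then every body admits a completely saturated packing
and a completely reduced covering.
\end{theorem}

\begin{theorem}\label{thpack}
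If $G$ is not unimodular and $d\ge3$, then there are a body $K$ and an integer
$n$ such that no packing with replicas of $K$ is $n$-saturated.
\end{theorem}

\begin{theorem}\label{thcover}
If $G$ is not unimodular, then there are a body $K$ and an integer $n$ such
that no covering with replicas of $K$ is $n$-reduced.
\end{theorem}

The restriction $d\ge3$ does not affect Theorem~\ref{thmain}. The homogeneous
manifolds of dimension one or two are the line, the circle, the sphere, the
projective plane, the flat plane, cylinders and tori, and the hyperbolic
plane, and all of these have unimodular isometry groups.

Section~\ref{suni} contains the proof of Theorem~\ref{thuni}. It needs no
lattices, and so applies, for instance, to translates in the nilpotent groups
without lattices found by Mal'cev \cite{M}. Section~\ref{slevels} describes
the geometry of the non-unimodular case. Theorem~\ref{thpack} is proved in
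Sections~\ref{soverlap} and~\ref{spack}, and Theorem~\ref{thcover} in
Sections~\ref{sline} and~\ref{scover}.

We fix a point $o\in X$ with stabilizer $H$. We write $B(p,r)$ for a closed
ball, $A^r$ for the closed $r$-neighborhood of $A\subset X$, and $\|x\|$ for
the distance from $x\in\R$ to the nearest integer. Each member of a packing or
covering is identified with one chosen $g\in G$ that produces it, and $go$ is
its {\it base point}.

\section{Unimodular groups}\label{suni}

We follow the plan of Bowen \cite{B}, who used the invariant random packings
of Bowen and Radin \cite{BR}: we optimize among invariant random arrangements
and show that an optimum has no local improvement. Bowen makes his
improvements in the fundamental domains of a lattice. We make them near the
isolated points of a Poisson process, and evaluate them by mass transport, as
in \cite{BLPS}. For balls in $\mathbb{H}^d$, Bowen, Michelen and Perkins
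\cite{BMP} have used a related argument to show that the densest weak Poisson
factors are completely saturated.

Let $\mathcal M$ be the space of locally finite counting measures on $G$ with
the vague topology, and regard $P\in\mathcal M$ as the family of replicas
$gK$, where $g$ runs over its atoms. The packings form a compact subset of
$\mathcal M$, because the $g$ for which $gK$ overlaps $K$ form an open
neighborhood of the identity. The coverings form a closed subset, because $K$
is compact. Let $|\cdot|$ be left Haar measure. If the law of a random $P$ is
invariant under left translation and $P$ has locally finite expectation, then
$\mathbf E\,P(F)=\iota|F|$ for a constant $\iota$, the {\it intensity}.

\begin{lemma}\label{limprove}
Let $G$ be unimodular. If an invariant random packing [covering] $P$ of finite
intensity is not almost surely completely saturated [reduced], then there is
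one of larger [smaller] intensity.
\end{lemma}

\begin{proof}
There are a compact set $W\subset G$ and integers $k$ and $k'>k$ [$k'<k$] such
that, with positive probability, $P$ lies in the set $\mathcal U$ of packings
[coverings] in which some atoms $a_1,\dots,a_k\in W$ can be exchanged for
points $b_1,\dots,b_{k'}\in W$. The triples $(P,a,b)$ describing such
exchanges form a closed subset of $\mathcal M\times W^k\times W^{k'}$. Hence
$\mathcal U$ is closed, and we can choose $a_i(P)$ and $b_i(P)$ to be Borel
functions on $\mathcal U$ \cite[Sec.~12]{Ke}.

Let $D=\{g: gWK\cap WK\ne\varnothing\}$, and let $\Pi$ be a Poisson process on
$G$ with intensity $|\cdot|$, independent of $P$. Call $y\in\Pi$ {\it active}
if $yD$ contains no other point of $\Pi$ and $y^{-1}P\in\mathcal U$. For each
active $y$, exchange the atoms $ya_i(y^{-1}P)$ for the points
$yb_i(y^{-1}P)$. The exchanges take place in the disjoint sets $yWK$, so the
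result is again an invariant random packing [covering].

By Mecke's formula \cite[Th.~4.1]{LP} and the invariance of $P$, the expected
number of active $y$ with $ya_i(y^{-1}P)\in F$ is
$$e^{-|D|}\,\mathbf E\Bigl[1_{\mathcal U}(P)\int_G1_F\bigl(ya_i(P)\bigr)\,dy\Bigr]
=e^{-|D|}\Pr(P\in\mathcal U)\,|F|.$$
The equality is where unimodularity is used. The same formula holds for each
$b_i$, so the intensity changes by $(k'-k)e^{-|D|}\Pr(P\in\mathcal U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thuni}]
The laws of invariant random packings form a nonempty compact set on which the
intensity is continuous. By Lemma~\ref{limprove}, a packing of maximum
intensity is almost surely completely saturated.

For coverings, we may assume that $K\supset B(o,2r)$. If $P$ is an invariant
random $1$-saturated packing with replicas of $B(o,r)$, then the sets $gK$,
$g\in P$, form an invariant random covering of finite intensity. Laws of
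bounded intensity are tight by Markov's inequality, and the intensity is lower
semicontinuous. So some invariant random covering has minimum intensity, and
Lemma~\ref{limprove} applies again.
\end{proof}

\section{Levels and the expanding flow}\label{slevels}

From now on $G$ is not unimodular; in particular $d\ge2$. Define the
homomorphism $t:G\to\R$ by $|Fg|=e^{t(g)}|F|$, and let $N$ be its kernel.
Since $t$ vanishes on the compact group $H$, it descends to a function on $X$,
the {\it level}, with $t(gp)=t(g)+t(p)$. If $G_0$ is the identity component,
then $G=G_0H$. Hence $t$ is nontrivial on $G_0$, and $G_0$ is not abelian.

By averaging over $H$, choose an $\operatorname{Ad}(H)$-invariant $\xi$ in the
Lie algebra with $dt(\xi)=1$. Then $\psi_s(go)=g\exp(s\xi)o$ defines a flow on
$X$ which commutes with $G$ and satisfies
$$t(\psi_sp)=t(p)+s,\qquad \vol(\psi_sA)=e^s\vol(A).$$
For a fixed large $s$ we put $S_a(p)=\psi_s(B(p,a))$. These sets have
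boundaries of volume zero, and $gS_a(p)=S_a(gp)$. Although they have very
large volume, $S_a(p)$ can meet $S_{a'}(p')$ only if $\dist(p,p')\le a+a'$.
This imbalance is the one familiar from B\"or\"oczky's packing of the
hyperbolic plane \cite{Bo}.

Informally, both counterexamples work as follows. The replicas gather in small
groups, and the levels of the members of a group encode a {\it rank} in
$\{0,1,\dots,\infty\}$. A group at $p$ is constrained by the ranks of the
groups in $S_a(p)$. The groups in such a region far outnumber the groups that
they constrain. So, if no improvement is possible, nearly all of them respond
optimally to their own constraints. The usual best response is a rank one
greater than a median of the ranks seen, and this excludes finite ranks. But a
group that sees mostly infinite ranks does better by taking rank $0$, and this
excludes infinite ranks.

We need two elementary facts. Let $\nu_r(A)$ be the largest number of points
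of $A$ at mutual distances at least $r$. Comparing volumes of balls, we get
\begin{equation}\label{ecount}
\limsup_{r\to0}\ \nu_r(A)/\nu_r(A')\le 2^d\vol(A)/\vol(A')
\end{equation}
for compact sets $A$ and $A'$ with $\vol(A')>0$. Next, for any $R$ and any
open neighborhood $V$ of the identity,
\begin{equation}\label{efixed}
\lim_{\eta\to0}\ \sup_{g\notin V}\
\vol\{x\in B(o,R):\dist(gx,x)\le\eta\}=0.
\end{equation}
Otherwise, by properness, a sequence of offending elements would converge to
some $g\ne1$, whose fixed set would have positive volume by Fatou's lemma.
This is impossible for an isometry.

\section{Bodies with prescribed overlaps}\label{soverlap}

For $A,A'\subset X$, let $[A,A']=\{g\in G:gA\cap A'\ne\varnothing\}$. A {\it
rule} is a quadruple $(A,A',C,T)$, where $A$ and $A'$ are open balls,
$C\subset[A,A']$ is compact, and $T\subset\R$ is open. The rule {\it forbids}
$g$ if $g\in C$ and $t(g)\in T$. It {\it permits} $g$ if neither $h=g$ nor
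$h=g^{-1}$ satisfies both $h\in[A,A']$ and $t(h)\in T$. Let $\mu$ be Haar
measure on $N$.

\begin{lemma}\label{lbody}
Let $d\ge3$, and let finitely many rules be given whose balls lie in an open
ball $L$. For every compact $W\subset N$ and every $\varepsilon_0>0$, there
are a body $K\subset\overline L$ and an open set $J\subset G$ such that:
\begin{enumerate}
\item[(a)] if some rule forbids $g$, then $gK$ overlaps $K$;
\item[(b)] if every rule permits $g$ and $g\notin J$, then $gK$ does not
overlap $K$;
\item[(c)] $\mu\{u\in W:gu\in J\}\le\varepsilon_0$ for every $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded open sets $Y,Z\subset X$, put
$$\kappa(Y,Z)=\sup_{g\in G}\mu\{u\in W:gu\in[Y,Z]\}.$$
A {\it wire} is a finite union of compact smooth arcs along which $dt\ne0$.
Every finite subset of a connected open set lies in a connected wire in that
set.

If $Y$ and $Z$ are wires, then $\{u\in N:gu\in[Y,Z]\}$ is $\mu$-null for each
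$g$. To see this, parametrize an arc of $Y$ and an arc of $g^{-1}Z$ by the
level $\tau$, and lift them to curves $y(\tau)$ and $z(\tau)$ in $G$. The
relevant $u$ lie in $\bigcup_\tau z(\tau)Hy(\tau)^{-1}$. This is a smooth
image of dimension at most $1+\dim H$, whereas $\dim N=d-1+\dim H$. By the
compactness argument used for \eqref{efixed}, $\kappa(Y',Z')$ is arbitrarily
small for sufficiently thin neighborhoods $Y'$ of $Y$ and $Z'$ of $Z$.

{\it Thinning.} Consider a finite list of bounded connected open sets, each
with finitely many marked points. Some of them are matched in disjoint pairs
$(A,A')$, each pair carrying a compact set $C\subset[A,A']$. We claim that the
sets can be shrunk, keeping their connectedness, their marked points and the
inclusions $C\subset[A,A']$, so that $\kappa(Y,Z)$ is as small as we wish
whenever $Y$ and $Z$ are not matched to each other. This includes $Y=Z$.

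Since shrinking never increases $\kappa$, we may treat one such pair $Y,Z$ at
a time. If $Y$ has a partner, then by compactness its inclusion still holds
when $Y$ is replaced by a suitable finite subset. Take a connected wire in $Y$
through this subset and the marked points, do the same for $Z$, and replace
$Y$ and $Z$ by thin neighborhoods of the wires. Their partners do not change
in this step, so the inclusions persist. This proves the claim.

{\it Construction.} At stage $0$, the list consists of $L$ and, for each rule,
the matched pair $(A,A')$ with its set $C$. The center of each of these balls
is marked both in that ball and in $L$. Thin the list. The set obtained from
$L$ is {\it final}, and the others are {\it reservoirs}.

At stage $k\ge1$, consider a rule, its current reservoirs $A,A'$, and the
$k$th term $T_k$ of a compact exhaustion of $T$. For each $g\in C$ with
$t(g)\in T_k$, choose $p\in A$ with $gp\in A'$. Choose open balls $E\subset A$
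and $E'\subset A'$ about $p$ and $gp$, so small that $t([E,E'])\subset T$.
Finitely many such matched pairs $(E,E')$ carry compact sets which together
cover $C\cap t^{-1}(T_k)$. In each reservoir, add also finitely many unmatched
open balls whose centers are $1/k$-dense in it. Mark the center of each new
ball both in the ball and in its reservoir. Now thin the list consisting of
all the new balls and all the reservoirs. The sets obtained from the new balls
are final, and the thinned reservoirs pass to the next stage.

At each stage $k\ge0$, we thin so that the sum of $\kappa(Y,Z)$ over all
ordered pairs not matched to each other is at most $2^{-k-1}\varepsilon_0$.
Let $J$ be the union of the corresponding sets $[Y,Z]$ over all stages. Let
$O$ be the union of the final sets, and let $K=\overline O$.

Property (c) is immediate. Since $O$ is open and dense in $K$, the replica
$gK$ overlaps $K$ exactly when $gO$ meets $O$, and (a) follows. For (b),
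suppose that $g\in[Y,Z]$ for final sets $Y$ and $Z$. If they are matched to
each other, then their rule does not permit $g$. If they are unmatched sets of
one stage, then $g\in J$. If they come from different stages, then the later
one lies in a thinned reservoir of the earlier stage, and again $g\in J$.

Finally, the closures of the successive versions of a reservoir intersect in a
compact connected set. Its marked points are dense in it and belong to $O$, so
it lies in $K$. The set obtained from $L$ meets all these intersections, and
every other final set meets one of them. Hence $K$ is connected.
\end{proof}

\section{A body with no $n$-saturated packing}\label{spack}

We precede the construction with two lemmas. The first encodes closed
relations in differences of levels.

\begin{lemma}\label{lcode}
Let $\Omega$ be a countable compact metric space, let $R_1,\dots,R_M$ be closed
subsets of $\Omega\times\Omega$, and let $\ell>0$. There are continuous
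functions $f_1,\dots,f_{101}:\Omega\to[0,\ell]$ and closed $\ell$-periodic
sets $E_1,\dots,E_M\subset\R$ with the following properties, where
$f_{ik}=f_k-f_i$.
\begin{enumerate}
\item[(a)] If $i,k,l$ are distinct and
$f_{ik}(\omega)+f_{kl}(\omega')=f_{il}(\omega'')$, then
$\omega=\omega'=\omega''$.
\item[(b)] Given $\tau_1,\dots,\tau_M\in\R$, every closed interval of length
$\ell$ contains a $\tau$ such that
$\tau_j-\tau+f_k(\omega')-f_i(\omega)\in E_j$ for all $i,j,k$ and all
$(\omega,\omega')\in R_j$.
\item[(c)] Suppose that $|I|,|I'|\ge6$ and that, for some $x\in\R$, we have
$x+f_k(\omega')-f_i(\omega)\in E_j$ for all $i\in I$ and $k\in I'$. Then
$(\omega,\omega')\in R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\ell=1$. A {\it block} is a triple $\theta=(j,O_1,O_2)$, where
$O_1,O_2\subset\Omega$ are clopen, possibly empty, and $O_1\times O_2$ is
disjoint from $R_j$. There are countably many blocks. Label the triples
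$(\theta,e,i)$, where $e\in\{1,2\}$ and $1\le i\le101$, by distinct integers
$p\ge0$, called {\it positions}, and call $i$ the {\it index} of the position.
Put $c_p(\omega,i)=1$ if $p=(\theta,e,i)$ and $\omega\in O_e$, and
$c_p(\omega,i)=0$ otherwise. Define
$$f_i(\omega)=\tfrac1{10}\sum_pc_p(\omega,i)\,100^{-p}.$$
Modulo $1$, the number $100^pf_i(\omega)$ exceeds $c_p(\omega,i)/10$ by an
amount between $0$ and $0.0011$.

Let $\Lambda_\theta$ be the finite set of vectors
$c(\omega',k)-c(\omega,i)$, with $(\omega,\omega')\in R_j$, restricted to the
positions of $\theta$. Let $E_j$ consist of those $x$ for which every block
$\theta=(j,O_1,O_2)$ has a vector $\lambda\in\Lambda_\theta$ with
$\|100^px-\lambda_p/10\|\le0.02$ at all positions of $\theta$.

The equation in (a) forces the same equation for the digits $c_p$. At the
positions of index $i$, it says that $\omega$ and $\omega''$ lie in the same
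clopen sets. At those of index $l$, it says the same of $\omega'$ and
$\omega''$. This proves (a).

For (b), it suffices that $\|100^p(\tau_j-\tau)\|\le0.015$ for every position
$p$, where $j$ is given by the block of $p$. The condition for $p$ holds on
intervals of length $3\cdot100^{-p-1}$, repeated with period $100^{-p}$. So
such a $\tau$ exists by nested intervals, and we may change it by any integer.

For (c), suppose that $(\omega,\omega')\notin R_j$. Choose a block
$\theta=(j,O_1,O_2)$ with $\omega\in O_1$ and $\omega'\in O_2$. For $i\in I$
and $k\in I'$, let $\lambda^{ik}\in\Lambda_\theta$ be the vector provided by
the definition of $E_j$, and put
$z^{ik}=\lambda^{ik}-c(\omega',k)+c(\omega,i)$ on the positions of $\theta$.
Its entries are integers in $[-2,2]$, and
$\|100^px-z^{ik}_p/10\|\le0.0211$. Hence $z^{ik}$ is a vector $z$ independent
of $i$ and $k$. The nonzero entries of $z$ involve at most four indices.
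Choose distinct $i\in I$ and $k\in I'$ outside these. Then $\lambda^{ik}$ has
entry $-1$ at $(\theta,1,i)$ and entry $+1$ at $(\theta,2,k)$. It must
therefore come from a pair in $R_j\cap(O_1\times O_2)$, which is empty.
\end{proof}

The second lemma will allow us to tell the members of a group apart.

\begin{lemma}\label{lgeneric}
There are $a_1,\dots,a_{101}\in G$, arbitrarily near the identity and of
rational levels, such that the elements $a_{ik}=a_i^{-1}a_k$, $i\ne k$, have
distinct levels and satisfy $a_{ik}a_{lm}=a_{i'k'}$ only if $k=l$.
\end{lemma}

\begin{proof}
Suppose that such an equation with $k\ne l$ holds identically on $G_0^{101}$.
Applying $t$, we see that the multisets $\{k,m,i'\}$ and $\{i,l,k'\}$ agree.
So $k'=k$, $m=i$ and $i'=l$, and $i,k,l$ are distinct. Setting $a_i=1$ shows
that $a_k$ and $a_l$ always commute, which is false. By analyticity, the
tuples that satisfy the two conditions on the $a_{ik}$ form a dense open
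subset of $G_0^{101}$. Since $t$ is an open map, we can make the levels
rational.
\end{proof}

\subsection{The construction}

Let $\varepsilon=10^{-4}$. For $0<\delta\le1$, write $S(p)=S_1(p)$,
$S^+(p)=S_{1+\delta}(p)$ and $S^{++}(p)=S_{1+2\delta}(p)$, omitting $p$ when
$p=o$. Choose $\delta$ small and $s$ large so that $S\cap B(o,3)=\varnothing$
and both $B(o,3)$ and $S^{++}\smallsetminus S$ have volume less than
$2^{-d}\varepsilon\vol(S)$. Partition $S$ into finitely many {\it pieces} $D$
of diameter at most $\delta$ with boundaries of volume zero. By
\eqref{ecount}, for all small $r<1$ we have $S^r\subset S^+$ and
\begin{equation}\label{esmall}
\nu(B(o,3))\le\varepsilon Q,\qquad
\nu(S^{++}\smallsetminus S)\le\varepsilon Q,\qquad
\sum_D\nu\bigl((\partial D)^{2r}\bigr)\le\varepsilon Q,
\end{equation}
where $\nu=\nu_r$ and $Q=\nu(S)$. Fix such an $r$ at which all the monotone
integer-valued functions $r\mapsto\nu_r(D)$ are continuous. Put $\sigma=r/10$,
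and choose $0<\beta\le\sigma/4$ with $\nu_{r+3\beta}(D)=\nu(D)$ for all $D$.
In each piece take $\nu(D)$ points at mutual distances at least $r+3\beta$,
discard those within $2r$ of $\partial D$, and call the remaining set $Y_D$.
At most $\varepsilon Q$ points are discarded in all.

Let $z_1,\dots,z_M\in S$ be $\sigma/2$-dense in $S$. Let $V$ be a symmetric
open neighborhood of the identity whose elements move every point of
$S^+\cup\{o\}$ by less than $\beta$. For $h\in gV$ and $h'\in g'V$, we then
have
\begin{equation}\label{ecell}
\begin{split}
\dist(g'o,gz_j)\le\sigma/2\ &\Longrightarrow\ \dist(h'o,hz_j)\le\sigma,\\
\dist(h'o,hz_j)<2\sigma\ &\Longrightarrow\ \dist(g'o,gz_j)<3\sigma.
\end{split}
\end{equation}

Call $Z\subset\{1,\dots,M\}$ {\it $m$-small} if the points $z_j$, $j\in Z$, can
be divided into at most $m$ sets of diameter at most $6\sigma$. The space
$\Omega$ consists of two kinds of {\it states}.
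\begin{itemize}
\item A {\it regular} state has weight $w=100$. It consists of a rank
$\rho\in\{1,2,\dots,\infty\}$ and two $0.6Q$-small sets $Z$ and $Z'$.
\item A {\it reset} state has weight $w=101$ and rank $0$. It consists of a
$0.7Q$-small set $Z$.
\end{itemize}
Finite ranks converge to $\infty$, and the other data are discrete, so
$\Omega$ is compact. Let $\omega$ and $\omega'$ have ranks $\rho$ and $\rho'$.
If $\omega$ is regular, put $(\omega,\omega')\in R_j$ when
$$(j\in Z\ \text{ or }\ \rho'+1\le\rho)\qquad\text{and}\qquad
(j\in Z'\ \text{ or }\ \rho'+1\ge\rho).$$
If $\omega$ is a reset, put $(\omega,\omega')\in R_j$ when $j\in Z$ or
$\rho'=\infty$. These relations are closed.

Take the $a_i$ from Lemma~\ref{lgeneric}, with all $a_i$ and $a_{ik}$ in $V$.
Let $2\gamma$ be the least difference between two of the numbers $t(a_{ik})$.
Choose open neighborhoods $U_{ik}=U_{ki}^{-1}\subset V$ of the $a_{ik}$ on
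which $|t-t(a_{ik})|<\gamma$, so small that $U_{ik}U_{lm}$ meets some
$U_{i'k'}$ only if $k=l$. We impose three kinds of rules.

(I) Let $C_0$ be the compact set of those $g$ outside all the $U_{ik}$ with
$\dist(go,o)\le r$. Given $g\in C_0$, some point $p$ within $\beta/4$ of $o$
satisfies $gp\ne a_{ik}p$ for all $i\ne k$. If $A$ and $A'$ are small enough
balls about $p$ and $gp$, then the closure of $[A,A']$ contains no $a_{ik}$,
and the elements of $[A,A']$ move $o$ by less than $r+\beta$. Take finitely
many such rules, with $T=\R$, whose compact sets cover $C_0$.

Now choose a neighborhood $V_0$ of the identity with $a_iV_0\subset V$, such
that the rules (I) permit $h_i^{-1}h_k$ whenever $h_i\in a_iV_0$,
$h_k\in a_kV_0$ and $i\ne k$. Choose $0<\ell<\gamma$ and a compact
neighborhood $W$ of the identity in $N$ so that each $t(a_i)$ is an integer
multiple of $\ell$, and $\exp(y\xi)W\subset V_0$ for $|y|\le2\ell$. Take the
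$f_i$ and $E_j$ from Lemma~\ref{lcode}.

(II) Let $A=A'$ be the open ball of radius $\beta$ about $o$, let
$C=\{g:\dist(go,o)\le\beta\}$, and let $T$ be the complement of the closed set
$$\{t(a_{ik})+f_{ik}(\omega):\ i\ne k,\ \max(i,k)\le w(\omega)\}.$$

(III) For each $j$, let $A$ and $A'$ be the open balls of radius $\sigma$
about $o$ and $z_j$, let $C=\{g:\dist(go,z_j)\le\sigma\}$, and let
$T=\R\smallsetminus E_j$.

Let $K$ be given by Lemma~\ref{lbody} for these rules and this $W$. The number
$\varepsilon_0$ is specified in the proof of Lemma~\ref{lreplace}.

\subsection{Clusters}

Let $\mathcal P$ be a packing with replicas of $K$. If two members $g,h$
satisfy $\dist(go,ho)\le r$, then by (I) the element $g^{-1}h$ lies in some
$U_{ik}$, so that $\dist(go,ho)<\beta$. This defines an equivalence relation,
whose classes we call {\it clusters}. In each cluster we choose one member as
its {\it frame}, and call the base point of that member the {\it center}.
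Distinct centers are more than $r$ apart.

If $g,h,h'$ are three members of a cluster, with $g^{-1}h\in U_{ik}$ and
$h^{-1}h'\in U_{lm}$, then $k=l$. So the members can be written as $h_i$, with
distinct labels $i$, in such a way that $h_i^{-1}h_k\in U_{ik}$. By (II) and
the choice of $\gamma$, we have
$t(h_i^{-1}h_k)=t(a_{ik})+f_{ik}(\omega)$ for some $\omega$ with
$w(\omega)\ge\max(i,k)$. By Lemma~\ref{lcode}(a), one $\omega$ serves for all
pairs. Thus each cluster can be given a state $\omega$ and an {\it offset}
$\tau$ such that
\begin{equation}\label{elevel}
t(h_i)=\tau+t(a_i)+f_i(\omega),\qquad i\le w(\omega),
\end{equation}
for all its members. A cluster with one member gets label $1$ and any state.
In particular a cluster has at most $w(\omega)$ members. Call it {\it large}
if it has at least six.

Consider a large cluster with frame $g$ and state $\omega$, and another large
cluster with state $\omega'$ and center in $S(go)$. This center is within
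$\sigma/2$ of some $gz_j$. By \eqref{ecell}, (III) and Lemma~\ref{lcode}(c),
we have $(\omega,\omega')\in R_j$. Since $7\sigma<r$, an $m$-small set
contains the indices $j$ of at most $m$ such clusters. We conclude:
\begin{quote}
$(*)$ Let a large cluster have center $p$ and rank $\rho$, and consider the
ranks $\rho'$ of the large clusters centered in $S(p)$. If $\rho\ge1$, then
each of the inequalities $\rho'+1\le\rho$ and $\rho'+1\ge\rho$ fails for at
most $0.6Q$ of them. If $\rho=0$, then at most $0.7Q$ of them have finite
rank.
\end{quote}

Call a state $\omega$ {\it admissible at} $g\in G$ if
$(\omega,\omega')\in R_j$ whenever a cluster of $\mathcal P$ with state
$\omega'$ has its center within $3\sigma$ of $gz_j$. Only clusters centered in
$S^+(go)$ matter here. For any $m$ clusters, the set of $j$ such that $gz_j$
is within $3\sigma$ of one of their centers is $m$-small.

\begin{lemma}\label{lreplace}
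Let $\mathcal P$ be $n$-saturated, where $n=200Q$. Let $x\in G$, let
$\mathcal D$ be a set of pieces, and let $w\in\{100,101\}$. Suppose that a
state of weight $w$ is admissible at every $g$ with
$go\in\bigcup_{D\in\mathcal D}xD$. Then the clusters centered in this union
have at least
$$w\sum_{D\in\mathcal D}\nu(D)-202\varepsilon Q$$
members in all.
\end{lemma}

\begin{proof}
Remove these clusters, and also those centered in $B(xo,3)$. The latter have
at most $101\varepsilon Q$ members, and fewer than $n$ members are removed
altogether. It suffices to insert $w$ new members near each point of each set
$xY_D$, $D\in\mathcal D$.

Write such a point as $go$, and let $\omega$ be admissible at $g$ and of
weight $w$. For each $j$, at most one cluster has its center within $3\sigma$
of $gz_j$. Let $\tau_j$ be its offset, or $0$ if there is none. Take
$\tau\in[t(g),t(g)+\ell]$ from Lemma~\ref{lcode}(b), and put
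$$h_i=g\,a_i\exp\bigl((\tau-t(g)+f_i(\omega))\xi\bigr)\,u_i,
\qquad 1\le i\le w,$$
where the $u_i\in W$ are still to be chosen. These elements lie in $gV$ and
satisfy \eqref{elevel}.

We claim that all rules permit the relative position of $h_i$ and any other
member $h'$, old or new. If $h'=h_k$, this holds by construction. Otherwise
the two base points are at least $r+\beta$ apart, by the choice of the $Y_D$,
so only (III) is in question.

Suppose that $\dist(h_io,h'z_j)<2\sigma$, and let $p$ be the center of the
cluster of $h'$. By \eqref{ecell}, $go\in S^+(p)$. Since also $go\in S(xo)$,
we get $p\in B(xo,3)$. But no cluster, old or new, is now centered there. By
the same argument, $\dist(h'o,h_iz_j)<2\sigma$ is possible only if $h'$ is an
old member. Its cluster is then centered within $3\sigma$ of $gz_j$, and
$t(h_i^{-1}h')\in E_j$ by admissibility and the choice of $\tau$. This proves
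the claim.

Now choose the $u_i$ one at a time, for all the new members. Since
$K\subset\overline L$, the number of members, old or new, that are close
enough to overlap $h_iK$ for some $u_i\in W$ has a bound $n_0$ independent of
$\varepsilon_0$. We take $\varepsilon_0<\mu(W)/n_0$. By
Lemma~\ref{lbody}(c), there is a $u_i$ such that $h'^{-1}h_i\notin J$ for all
such members $h'$ already in place. By Lemma~\ref{lbody}(b), the result is a
packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thpack}]
Suppose that $\mathcal P$ is $n$-saturated, with $n=200Q$.

{\it Step 1: every set $xS$ contains the centers of at least $0.95Q$ large
clusters.} For any $g$, at most $(1+\varepsilon)Q$ clusters are centered in
$S^+(go)$. Let $\rho-1$ be a median of their ranks, or $0$ if there are none.
At most $0.6Q$ of them have rank greater than the median, and at most $0.6Q$
have smaller rank. So a regular state of rank $\rho$ is admissible at $g$.
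Apply Lemma~\ref{lreplace} to all the pieces. The clusters centered in $xS$
have at least $99Q$ members. There are at most $Q$ such clusters, and if $k$
of them are large, they have at most $96k+5Q$ members. Hence $k\ge0.95Q$. It
also follows that at most $0.05Q$ of them are not large.

{\it Step 2: every set $xS$ contains the centers of at most $0.1Q$ large
clusters of rank $\infty$.} Let $\mathcal D$ consist of the pieces $D$ for
which $xD$ contains such a center $p$. If $go\in xD$, then
$S^+(go)\subset S^{++}(p)$. By $(*)$, Step~1 and \eqref{esmall}, at most
$(0.6+0.05+\varepsilon)Q$ clusters of finite rank are centered in $S^{++}(p)$.
So a reset state is admissible at $g$, and Lemma~\ref{lreplace} applies with
$w=101$. At most $\sum_{\mathcal D}\nu(D)$ clusters are centered in these sets
$xD$. Each has at most $101$ members, and those of rank $\infty$ have at most
$100$. So the latter number at most $202\varepsilon Q<0.1Q$.

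{\it Step 3.} By Steps 1 and 2, every set $S(p)$ contains the centers of at
least $0.85Q$ large clusters of finite rank. By $(*)$, no large cluster has
rank $0$. Take a large cluster of least rank $\rho$, so that
$1\le\rho<\infty$. By $(*)$ again, some large cluster has rank at most
$\rho-1$. This is a contradiction.
\end{proof}

\section{Prescribed coverings of the line}\label{sline}

The following lemma plays the role of Lemma~\ref{lbody} for coverings. Fix
positive integers $C$ and $M$, and put $b=100C^2$ and $\kappa=1/(16C^2)$. For
$0\le j\le M$, {\it channel $j$} is the set of integers $p\ge0$ congruent to
$j$ modulo $M+1$. Let
$$\Gamma_j(\zeta)=\{y\in\R:\|b^py\|\le\zeta\text{ for all $p$ in channel $j$}\}.$$
Since $\kappa/2>1/b$, nested intervals show that any translates of
$\Gamma_1(\kappa/2),\dots,\Gamma_M(\kappa/2)$ have a common point in each
closed interval of length $1$.

Given a finite set of {\it types}, a {\it pattern} is a finite sequence of
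pairs $(\alpha_i,y_i)$, where $\alpha_i$ is a type and $y_i\in\R$.

\begin{lemma}\label{lline}
For $1\le j\le M$, let $\mathcal S_j$ be a closed, translation-invariant
family of patterns of bounded length, in each of which all differences
$y_i-y_k$ lie in $\Gamma_j(\kappa)$. Call these patterns special. There are
sets $Y_\alpha\subset\R$, each the closure of its interior, such that:
\begin{enumerate}
\item[(a)] $\bigcup_i(y_i+Y_{\alpha_i})=\R$ for every special pattern;
\item[(b)] if at most $C$ sets $y_i+Y_{\alpha_i}$ cover a closed interval of
length $1$, then some of the pairs $(\alpha_i,y_i)$ form a special pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=1/(8C)$. Say that $x$ is {\it on} at $p$ if $\|b^px\|<a$, and {\it off}
at $p$ if $\|b^px\|>a+\kappa$. A {\it window} is a finite union of sets
$\{\alpha\}\times I$, with $I$ an open interval with rational ends, which does
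not contain all the pairs $(\alpha_i,x-y_i)$ for any special pattern and any
$x\in\R$. Assign a window $\Lambda_p$ to each $p$ so that every window occurs
infinitely often in every channel.

Let $O_\alpha^j$ be the open set of those $x$ for which there is a $p$ in
channel $j$ such that $(\alpha,x)\in\Lambda_p$, $x$ is on at $p$, and $x$ is
off at all earlier positions of channel $j$. Let $Y_\alpha$ be the closure of
the interior of $\R\smallsetminus\bigcap_{j=1}^MO_\alpha^j$.

Consider a pattern in $\mathcal S_j$, and suppose that
$x-y_i\in O^j_{\alpha_i}$ for all $i$. At a position of channel $j$, one of
these numbers cannot be on while another is off. So they all use the same $p$,
contrary to the definition of a window. Hence the closed sets
$y_i+(\R\smallsetminus\bigcap_jO^j_{\alpha_i})$ cover $\R$. Their boundaries
are nowhere dense, and (a) follows.

For (b), take at most $C$ pairs $(\alpha_i,y_i)$ containing no special
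pattern. Every closed interval of length $b^{-p}$ contains a closed interval
of length $b^{-p-1}$ on which all the $x-y_i$ are off at $p$. For any given
$k$, it also contains one on which $x-y_k$ is on and each $x-y_i$ is either on
or off. Indeed, in the first case we delete from the circle at most $C$ arcs
of total length less than $1/2$. In the second case we delete at most $2C$
arcs, of total length at most $a$, from an arc of length $2a$. What remains of
the interval has at most $2C+2$ components and relative length at least $a$,
and $a/(2C+2)>1/b$.

Starting with a given interval $I_0$ of length $1$, use the first alternative
throughout to get nested intervals $I_p$ shrinking to a point $x_0$. As the
special patterns form a closed family, some window $\Lambda$ contains all the
pairs $(\alpha_i,x_0-y_i)$. Choose $p_0$ so that it contains all the pairs
$(\alpha_i,x-y_i)$ for every $x\in I_{p_0}$, and choose the later intervals
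afresh as follows. If $\Lambda_p=\Lambda$ and some $x-y_k$ has not yet been on
in the channel of $p$, use the second alternative for this $k$. Otherwise use
the first. The new limit point $x$ satisfies $x-y_i\in O^j_{\alpha_i}$ for all
$i$ and $j$, so it is not covered.
\end{proof}

\section{A body with no $n$-reduced covering}\label{scover}

The construction depends on a large integer $w$ and a number $r>0$ which is
small in terms of $w$. The constants implied by $O(\cdot)$ depend only on $X$
and $G$, and $o(\cdot)$ refers to $r\to0$ with $w$ fixed. The notation of
Section~\ref{spack} is no longer in force.

\subsection{The construction}

Put $s=2\log w$, $S=S_3(o)$ and $o'=\psi_{-s}o$. Partition $S$ into finitely
many {\it pieces} of diameter at most $1/2$ with boundaries of volume zero.
Fix a smooth arc from $o$ to $o'$, and a number $R$ such that $B(o,R-5)$
contains $S$ and the arc.

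Let $\square$ be the image of $[-r,r]^d$ under the exponential map at $o$, and
call the sets $g\square$ {\it cubes}. Put $v=\vol(\square)$, $q=\vol(S)/v$ and
$r_1=2\sqrt d\,r$. If $A$ is a union of pieces or a fixed ball, then $A^{r_1}$
can be covered by $\vol(A)/v+o(q)$ cubes $g\square$ with $\dist(go,A)=o(1)$.
To see this, choose $g_p$ locally, depending smoothly on $p$, with $g_po=p$.
In a small normal chart the metric is nearly Euclidean and the cubes
$g_p\square$ are nearly parallel. So a cubic grid of mesh slightly less than
$2r$ gives a covering with arbitrarily little waste, and it remains to divide
$A$ among finitely many charts.

Comparing volumes, we find a constant $c>0$, independent of $w$ and $r$, with
the following property. Any set whose $r_1$-neighborhood contains half the
volume of $S_{1/4}(p)$ has at least $cq$ points in $S_{1/2}(p)$ that are
mutually more than $3r$ apart. Let $m$ be an even integer between $cq/4$ and
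$cq/2$. Cut $\square$ into compact {\it parts} $\square_1,\dots,\square_{2m}$
of volume $v/2m$. Let $C$ be $w+2$ times the number of cubes needed to cover
$B(o,4R)$, and put $\gamma=v/(5C^2)$.

A {\it box} is a set $\bigcup_{y\in I}\psi_y(D)$, where $I$ is an open
interval and $D$ is a connected open subset of a level surface. Using
\eqref{efixed}, we make the following choices in order. All neighborhoods of
the identity are open and symmetric.

\begin{enumerate}
\item A number $\lambda<r/100$ such that
$\vol(\square^\lambda)\le v^+:=(1+w^{-2})v$ and
$\vol(\square_l^\lambda)\le1.01\,v/2m$ for all $l$.
\item A neighborhood $V$ of the identity such that the elements of $V^3$ move
each point of $B(o,R)$ by less than $\lambda/2$.
\item A number $\eta<\lambda/4$ such that the $3\eta$-neighborhood of the arc
has volume at most $\gamma/C$, and such that for $g\notin V$ the points of
$B(o,R)$ moved by at most $4\eta$ have volume at most $\gamma/(2mC)$. Cover
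$B(o',3)$ by finitely many {\it far boxes} of diameter less than $\eta$ that
meet it.
\item A neighborhood $V'\subset V$ such that for each $y\in B(o',3)$ some far
box contains $V'V'y$. Also, a finite set $\mathcal K\subset G$ such that
$\mathcal KV'\supset\{g:go\in S_2(o)\}$.
\item A number $\eta'<\eta$ such that for $g\notin V'$ the points of $B(o,R)$
moved by at most $3\eta'$ have volume at most $\gamma$. Cover $\square$ by
finitely many {\it near boxes} of diameter less than $\eta'$ that meet it.
\item A connected open set $\Sigma$ that meets every nonempty level set of
every near or far box, with $\vol(\overline\Sigma)<2\gamma/C$. It consists of
the {\it tube}, which is the open $\eta$-neighborhood of the arc, and thin
neighborhoods of finitely many arcs in $B(o,r_1)$ and $B(o',4)$.
\item A number $\ell>0$ with the following properties. The segments
$\psi_{[0,\ell]}(x)$ have diameter less than $\eta'$, and the points $x$ whose
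segments meet $\overline\Sigma$ have volume at most $2\gamma/C$. The set
$\{\exp(y\xi):|y|\le2\ell\}$ lies in $V'$, and it moves each point of
$\square$ within a single near box. Put $\bar t=t/\ell$.
\end{enumerate}

The countable compact space $\Omega$ now consists of four kinds of states.
\begin{itemize}
\item The {\it free} state has size $w+2$ and rank $0$.
\item A {\it regular} state has size $w+1$. It consists of a rank
$\rho\in\{1,2,\dots,\infty\}$ and a list $k_1,\dots,k_{2m}\in\mathcal K$, such
that the points $k_lo$ lie in $S_1(o)$ and are mutually more than $2r$ apart.
\item A {\it reset} state has size $w$ and rank $0$. It consists of a list
$k_1,\dots,k_{2m}\in\mathcal K$ made of $m/2$ elements, each repeated four
times, whose base points lie in $S_2(o)$ and are mutually more than $r$ apart.
\item A {\it patch} has size $2$. It is a set of far boxes whose union has an
$\eta$-neighborhood of volume at most $\gamma$.
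\end{itemize}
A state of rank $\rho'$ {\it passes test $l$} of a regular state if
$\rho'+1\le\rho$, for $l\le m$, and if $\rho'+1\ge\rho$, for $l>m$. It passes
test $l$ of a reset state if $\rho'=\infty$. Patches have no rank and pass no
tests.

We apply Section~\ref{sline} with the near and far boxes as types, with
$M=2m$, and with $C$ multiplied by the number of boxes. Label the pairs
$(O,i)$, where $O\subset\Omega$ is clopen and $1\le i\le w+2$, by distinct
positive integers $p$ in channel $0$. Let $f_i(\omega)$ be the sum of $b^{-p}$
over the pairs $(O,i)$ with $\omega\in O$. These functions are continuous,
with values in $[0,1]$. For $i\ne k$, the difference
$f_i(\omega)-f_k(\omega)$ determines $i$, $k$ and $\omega$. Moreover, every
difference $f_i(\omega)-f_k(\omega')$ lies in $\Gamma_j(\kappa/2)$ for all
$j\ge1$.

Write $\langle\beta,\tau,\omega\rangle$ for the pattern with terms
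$(\beta,\tau+f_i(\omega))$, where $i$ runs from $1$ to the size of $\omega$.
The special patterns are the following.
\begin{itemize}
\item In $\mathcal S_1$: the patterns $\langle\beta,\tau,\omega\rangle$, where
$\omega$ is free and $\beta$ is a near box, or $\omega$ is a patch and $\beta$
is one of its boxes.
\item In $\mathcal S_l$, for $1\le l\le2m$: the concatenations of
$\langle\beta,\tau,\omega\rangle$ and $\langle\beta',\tau',\omega'\rangle$,
where $\omega$ is a regular or reset state, $\omega'$ passes its test $l$,
$\beta$ is a near box meeting $\square_l$, $\beta'$ is a far box meeting
$k_l^{-1}\beta$, and $\tau'-\tau\in\Gamma_l(\kappa/2)$.
\end{itemize}
These families satisfy the hypotheses of Lemma~\ref{lline}. Let $K$ be the
closure of
$$\Sigma\ \cup\ \bigcup_\beta\{p\in\beta:\bar t(p)\in\operatorname{int}Y_\beta\}.$$
This set is open, and it is connected because the level sets of a box are
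connected and meet $\Sigma$. So $K$ is a body, contained in $B(o,R)$.

\subsection{Teams}

Let $\mathcal C$ be a covering with replicas of $K$. A {\it team} $T$ with
state $\omega$, not a patch, and offset $\tau$ is a set of members $h_i$, one
for each $i$ up to the size of $\omega$, such that
$\bar t(h_i)=\tau+f_i(\omega)$ and $h_1^{-1}h_i\in V^2$. It is {\it tight} if
$h_1^{-1}h_i\in V'$ for all $i$. Its {\it frame} is $g_T=h_1$, and its {\it
center} is $g_To$. Two teams with two members in common have the same state.

The free state is {\it available} at every $g\in G$. A regular or reset state
is available at $g$ if, for each $l$, some tight team with frame in $gk_lV'$
has a state that passes test $l$.

If $\omega$ is available at $g$, then $g\square$ can be covered by these teams
together with as many new replicas as the size of $\omega$. To see this, let
$\tau_l$ be the offsets of the teams. Choose $\tau\in[\bar t(g),\bar t(g)+1]$
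with $\tau_l-\tau\in\Gamma_l(\kappa/2)$ for all $l$, and put
$$h_i=g\exp\bigl(\ell(\tau-\bar t(g)+f_i(\omega))\xi\bigr).$$
Let $x\in g\square_l$. By (7), one near box contains $g^{-1}x$ and all the
points $h_i^{-1}x$. Also $k_l^{-1}g^{-1}x\in B(o',3)$. So by (4), one far box
contains this point and the points $h'^{-1}x$ for all $h'$ in the $l$th team.
Hence $x$ is covered, by Lemma~\ref{lline}(a). For the free state no teams are
needed.

In the same way, two new replicas suffice to cover the intersection of any
ball of radius $3$ with any $C$ translates of the tube. Indeed, after moving
the ball to $B(o',3)$, the far boxes that meet these tubes form a patch, by
(3).

From now on, assume that $\mathcal C$ is $n$-reduced with $n=C+1$. Then no
ball of radius $3R$ contains the base points of more than $C$ members.
Otherwise we could remove $C+1$ of them and cover the concentric ball of
radius $4R$ with $C$ replicas, using the free state.

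A {\it certificate} for $x\in X$ consists of a tight team $T$ and an index $l$
such that $h^{-1}x\in\square_l^{2\eta'}$ for all $h\in T$. Unless $T$ is free,
it also includes a {\it helper}: a team whose state passes test $l$ of the
state of $T$, and whose center is within $\lambda$ of $g_Tk_lo$.

\begin{lemma}\label{lcert}
In each set $gS$, the points without a certificate have volume at most $v$.
\end{lemma}

\begin{proof}
At most $C$ members meet the segments $\psi_{[0,\ell]}(x)$ with $x\in gS$.
Outside a set of volume $2\gamma$, the segment misses $h\overline\Sigma$ for
all these members $h$. Apply Lemma~\ref{lline}(b) to the pairs
$(\beta,\bar t(h))$ for which the segment meets $h\overline\beta$. We obtain a
special pattern, and for each of its terms $h^{-1}x$ is within $\eta'$ of
$\beta$.

A patch is determined by the two members that form it. So the points $x$ for
which the pattern comes from a patch have volume at most $C^2\gamma$. In the
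remaining cases, let $h_i$ be the members that give the terms with a near box.
The points $h_i^{-1}x$ are within $3\eta'$ of each other. By (5), these
members form a tight team, except for a set of $x$ of volume at most
$C^2\gamma$.

If a member $h'$ gives a term with a far box, then
$\dist((h_1k_l)^{-1}x,h'^{-1}x)\le4\eta$. The element $k_l$ is determined by
$h_1$, $h_2$ and $l$, so there are at most $2mC^3$ possibilities for the pair
$(h_1k_l,h')$. By (3), all such $h'$ lie in $h_1k_lV$, except for a set of $x$
of volume at most $C^2\gamma$. They then form a helper. The total volume
excluded is at most $5C^2\gamma=v$.
\end{proof}

There are countably many teams. For each $x$ that has a certificate, we choose
the first one in a fixed enumeration and denote its team by $T_x$. For the
other points we put $|T_x|=w$ by convention. For a member $h$, let
$u(h)=\vol\{x:h\in T_x\}$, so that $u(h)\le v^+$.

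\begin{lemma}\label{lwaste}
Let $A$ be a union of sets $gD$, where $g$ is fixed and the $D$ are pieces,
and let $w'\in\{w,w+1,w+2\}$. Suppose that a state of size $w'$ is available
at every $g'$ with $\dist(g'o,A)\le1/4$. Then
$$\sum_{h\in\mathcal C,\ ho\in A}\bigl(v^+-u(h)\bigr)
+\int_A\bigl(|T_x|-w'\bigr)\,dx\ \le\ O(qv/w).$$
\end{lemma}

\begin{proof}
Remove the members with base point in $A$, of which there are $n_A\le C$. They
lie in the union of $A^{r_1}$, the ball $B(go,7)$, and their tubes.

Cover $A^{r_1}$ with $w'\vol(A)/v+o(q)$ new replicas, using the available
states. The teams needed for this have not been removed, since they are at
level $t(g)+2s+O(1)$, while $A$ is at level $t(g)+s+O(1)$. Cover $B(go,7)$,
using the free state, with $O(w/v)=O(we^{-s}q)=O(q/w)$ replicas. The tubes lie
in $B(go,2R)$, so patches cover them with a number of replicas independent of
$r$. Since $\mathcal C$ is $n$-reduced,
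$$n_A\le w'\vol(A)/v+O(q/w).$$

On the other hand, if $x\in A$ has a certificate and is farther than $r_1$
from $\partial A$, then all members of $T_x$ have base points in $A$. So the
sum of the $u(h)$ is at least $\int_A|T_x|\,dx-o(qv)$. Combining the two
estimates with $v^+=(1+w^{-2})v$ gives the lemma.
\end{proof}

For a team $T$, let $E(T)$ be the set of $x$ such that $T_x$ and $T$ have at
least two members in common. Call $T$ {\it efficient} if
$\vol(E(T))\ge0.9v$. If $x\in E(T)$, then $T_x$ is a tight team with the same
state as $T$, and its frame lies in $g_TV^3$. So, if $l$ is the index in the
certificate of $x$, then $x\in g_T\square_l^\lambda$, and the helper, if there
is one, is centered within $2\lambda$ of $g_Tk_lo$. In this case we say that
the helper {\it serves} part $l$ of $T$. By (1), an efficient regular or reset
team has at least $1.78m$ parts served. So at least $3m/4$ parts with
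$l\le m$ are served, and at least $3m/4$ with $l>m$.

Call a family of teams {\it sparse} if, for every $g$, the set of their
centers in $gS$ has $\nu_{r/2}$ at most $O(q/w)$. By the conditions on the
lists, a sparse family serves $O(q/w)$ parts of any one team. We use only a
fixed number of sparse families, and $m\ge cq/4$. So we can fix $w$ so large
that together they serve at most $m/4$ parts of any team.

\begin{proof}[Proof of Theorem~\ref{thcover}]
We derive a contradiction from the assumption that $\mathcal C$ is
$n$-reduced. In the counts below we ignore teams centered within $r_1$ of the
boundary of a set $gD$, since they contribute $o(q)$.

{\it Step 1: the inefficient teams are sparse.} By Lemma~\ref{lwaste} with
$A=gS$ and $w'=w+2$, the sum of $v^+-u(h)$ over the members with base point in
$gS$ is at most $3qv$. Let $T$ be inefficient. For $x\notin E(T)$, at most one
member of $T$ belongs to $T_x$, and none does unless
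$x\in g_T\square^\lambda$. Hence
$$\sum_{h\in T}\bigl(v^+-u(h)\bigr)\ge0.1wv-v^+\ge wv/20.$$
Teams with centers at least $r/2$ apart are disjoint, and the assertion
follows. Consequently, the points $x\in gS$ for which $T_x$ is inefficient
have volume $O(qv/w)$.

{\it Step 2: the teams of rank $\infty$ are sparse.} Let $A$ be the union of
those sets $gD$ that contain the center of an efficient team $T$ of rank
$\infty$. At least $m/2$ parts $l>m$ of such a $T$ are served by efficient
teams, necessarily of rank $\infty$. Next to each of these is a tight team
with the same state. The centers of these tight teams are within $3\lambda$ of
points of $S_1(g_To)$ which are mutually more than $2r$ apart. So they make a
reset state available at every $g'$ with $\dist(g'o,g_To)\le3/4$.

By Lemma~\ref{lwaste} with $w'=w$, the points $x\in A$ with $|T_x|>w$ have
volume $O(qv/w)$. They include the sets $E(T)$, which have volume at least
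$0.9v$ and are disjoint for centers at least $r/2$ apart. Together with
Step~1, this proves the assertion.

{\it Step 3: no reset team is efficient.} Otherwise at least $1.78m$ of its
parts would be served by teams of rank $\infty$, contrary to Step~2.

{\it Step 4: the free teams are sparse.} By Lemma~\ref{lcert} and the choice
of $c$, every set $S_{1/2}(g'o)$ contains the centers of at least $cq\ge2m$
tight teams, mutually more than $3r$ apart. Arrange $2m$ of them in order of
nondecreasing rank, and let $\rho-1$ be the rank of the $m$th. They make a
regular state of rank $\rho$ available at $g'$. So Lemma~\ref{lwaste} applies
with $A=gS$ and $w'=w+1$. By Steps 1 and 3, the points of $gS$ with $|T_x|=w$
have volume $O(qv/w)$. The same therefore holds for the points with
$|T_x|=w+2$, and we conclude as in Step~2.

{\it Step 5.} The $cq$ teams just found cannot all belong to the sparse
families of Steps 1, 2 and 4. So there is an efficient regular team of finite
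rank. Take one of least rank. At least $3m/4$ of its parts $l\le m$ are served
by teams of smaller rank, and each of these teams must be inefficient or free.
But such teams serve at most $m/4$ parts. This is a contradiction.
\end{proof}

\section{Remarks and open problems}

The counterexamples also apply to hyperbolic space once the allowed motions
are restricted. The isometries of $\mathbb{H}^d$ fixing a point at infinity
form a transitive group which is not unimodular. With only these motions, some
body has no $n$-reduced covering if $d\ge2$, and some body has no
$n$-saturated packing if $d\ge3$. We have not settled the packing problem for
this group in $\mathbb{H}^2$, where the wires of Lemma~\ref{lbody} cannot
avoid each other.

The values of $n$ in Theorems~\ref{thpack} and~\ref{thcover} are very large.
Every body has a $1$-saturated packing, by Zorn's lemma. Is there a body in
some homogeneous space with no $2$-saturated packing?

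Our bodies have structure at arbitrarily small scales, which they need in
order to distinguish infinitely many ranks. We do not know whether a
counterexample can be convex, or can have a piecewise smooth boundary.

\end{document}
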